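\documentclass[a4paper,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\ric}{Ric}
\DeclareMathOperator{\interior}{int}
\newcommand{\f}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}

\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{definition}[example]{Definition}
\newtheorem{remark}[example]{Remark}
\theoremstyle{plain}
\newtheorem{proposition}[example]{Proposition}
\newtheorem{lemma}[example]{Lemma}
\newtheorem{corollary}[example]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}

\begin{document}

\title[The transverse diameter theorem]{A short proof of the transverse diameter theorem for Lorentzian foliations and orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the transverse timelike diameter theorem of Caramello, Puel Martins and Costa e Silva for Lorentzian foliations, and of its counterpart for Lorentzian orbifolds. The argument takes place on a total transversal. Length is maximized over broken geodesics with a bounded number of pieces, and Myers' variation is applied to the maximizer. No bundle-like metric, global causality theorem or focal point is used. The proof also shows that the leaves need not be compact.
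\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A basic test for any version of Lorentzian geometry in low regularity is whether it retains the singularity theorems. One of the simplest of these is the Beem--Ehrlich analogue of the Bonnet--Myers theorem: on a globally hyperbolic spacetime, a positive lower bound for the timelike Ricci curvature gives an upper bound for the length of causal curves \cite[Thm.~11.9]{beem}. It is now known, for instance, for synthetic spacetimes \cite{cavalletti} and for Lipschitz metrics \cite{braun}.

Leaf spaces of foliations, and orbifolds among them, are singular in a different way. Their topology may be poor, but their local geometry can be read on smooth transversals. Hebda \cite{hebda} proved a Bonnet--Myers theorem for Riemannian foliations. For Lorentzian foliations, a transverse causality theory was created by Caramello, Puel Martins and Costa e Silva \cite{cpc} and extended in \cite{pce}. The main result of \cite{cpc} is a \textit{transverse timelike diameter theorem}. Our goal is to give an elementary proof of it, in the following form.

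\begin{thmx}\label{thmA}
Suppose that a Lorentzian foliation $(M,\f,g_\intercal)$ of codimension $q\geq2$ is transversely globally hyperbolic and that $M/\f$ is Hausdorff. Let $C>0$, and assume that $\ric_\intercal(v,v)\geq(q-1)C$ whenever $g_\intercal(v,v)=-1$. Then
$$\diam_\intercal(M,\f,g_\intercal)\leq\frac{\pi}{\sqrt C}.$$
\end{thmx}

In \cite[Thm.~A]{cpc} the leaves are also required to be compact, and the possibility of removing that hypothesis is raised in \cite[Rem.~6.13]{cpc}. Our argument has no use for it. The same argument, applied to an orbifold atlas, recovers \cite[Cor.~B]{cpc}.

\begin{corx}\label{corB}
If a globally hyperbolic Lorentzian orbifold $(\mathcal O,g)$ of dimension $n\geq 2$ satisfies $\ric_{\mathcal O}(v,v)\geq(n-1)C>0$ for all unit timelike $v$, then
$$\diam(\mathcal O,g)\leq\frac{\pi}{\sqrt C}.$$
\end{corx}

The proof in \cite{cpc}, which is the only earlier one we know, takes place in the ambient manifold. It builds a bundle-like metric for which a given curve is horizontal (Lemma~6.9 there). It shows that this metric is globally hyperbolic, by way of a transverse non-imprisonment theorem (Theorem~5.11, Proposition~5.15 and Theorem~5.17); this step fails for noncompact leaves. It then invokes the existence of a maximizing geodesic from a leaf to a point, and the fact that such a geodesic stays horizontal (Proposition~3.14). Finally, it finds a focal point (Theorem~6.6), using a construction of Hebda and O'Neill's theory of submersions \cite{oneill2}.

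We use none of these steps. Apart from the basic properties of foliated charts, the only result we quote is the local one that causal geodesics maximize length in a convex set. The key point is Lemma~\ref{straight}. If $B$ is a small closed ball in a transversal, a causal path of leaves that meet $B$ but miss $\partial B$ can be replaced by one geodesic with endpoints in $B$, with no loss of length and whatever the holonomy may be. Finitely many balls suffice for all causal paths between two given leaves. The existence of a longest path is thereby reduced to maximizing a continuous function on a compact set.

Several ideas are borrowed. The chains we work with are a stripped-down form of Haefliger's $\mathcal G$-paths (see \cite{guruprasad}, and \cite{delhoyo} for related Riemannian geometry). Reduction to broken geodesics goes back to Morse \cite[\S16]{milnor}, and broken geodesics also appear in O'Neill's proof of the Avez--Seifert theorem \cite[Ch.~14]{oneill}, of which Proposition~\ref{existence} is a transverse version. Lemma~\ref{dictionary}(b) is a form of the waterfall lemma of \cite[Lemma~4.20]{cpc}, itself adapted from \cite{candel}, and we reprove it. The closing computation is that of Myers \cite{myers}.

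Section~\ref{sec:prelim} collects the standard material. Section~\ref{sec:causality} expresses transverse global hyperbolicity in terms of chains. Section~\ref{sec:main} proves Theorem~\ref{thmA} and Corollary~\ref{corB}.

\section{Preliminaries}\label{sec:prelim}

Manifolds and orbifolds are smooth, Hausdorff and second countable. All Lorentzian structures are time-oriented, and all causal curves are future-directed. Our sign convention is $R(Y,Z)=[\nabla_Y,\nabla_Z]-\nabla_{[Y,Z]}$.

\subsection{Convex sets}

Every point of a Lorentzian manifold has an open neighborhood $\Omega$ which is \textit{convex}, that is, a normal neighborhood of each of its points. For $x,y\in\Omega$, let $[x,y]$ be the geodesic in $\Omega$ from $x$ to $y$. We write $x\leq y$ if $[x,y]$ is causal or constant, and we then denote its Lorentzian length by $\tau(x,y)$. These notions always refer to a specified $\Omega$.

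\begin{lemma}\label{local}
Let $\Omega$ be convex.
\begin{itemize}
\item[i)] The set $\{(x,y):x\leq y\}$ is closed in $\Omega\times\Omega$, and $\tau$ is continuous on it.
\item[ii)] If $\sigma$ is a piecewise $C^1$ causal curve in $\Omega$ from $x$ to $y$, then $x\leq y$ and its length satisfies $\ell(\sigma)\leq\tau(x,y)$. Equality holds only if $\sigma$ is a reparametrization of $[x,y]$.
\end{itemize}
\end{lemma}

Item (i) follows from the continuity of $(x,y)\mapsto\exp_x^{-1}y$ \cite[Ch.~5]{oneill}. Item (ii) is the usual consequence of the Gauss lemma; see \cite[Props.~4.5.1 and 4.5.3]{hawking} or \cite[Thm.~6]{minguzzi}.

\subsection{Lorentzian foliations and holonomy}

Let $\f$ be a foliation of $M$ of dimension $p$ and codimension $q\geq2$. We give $X:=M/\f$ the quotient topology. The projection $\pi_\f\colon M\to X$ is open \cite[Thm.~III.1]{camacho}. Fix a countable atlas of foliated charts with images $\R^p\times S_i$, where $S_i\subset\R^q$ is open. The sets $\R^p\times\{x\}$ are the \textit{plaques}. Any two points of a leaf are joined by a finite sequence of overlapping plaques.

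A \textit{transverse Lorentzian metric} $g_\intercal$ is a tensor on $M$ which in each chart is the pullback of a Lorentzian metric on $S_i$. The transverse time-orientation and the \textit{transverse Ricci tensor} $\ric_\intercal$ are likewise the pullbacks of a time-orientation and of the Ricci tensor of $S_i$. Thus the \textit{total transversal} $S:=\bigsqcup_iS_i$ is a time-oriented Lorentzian $q$-manifold. We call its metric $g$.

Let $\rho\colon S\to X$ send $x$ to the leaf containing the plaque $\R^p\times\{x\}$. It has the following properties.
\begin{itemize}
\item[(P1)] The map $\rho$ is continuous, open and onto, and its fibers are countable.
\item[(P2)] If $\rho(x)=\rho(y)$, there is a time-orientation preserving isometry $h$ from a neighborhood of $x$ onto a neighborhood of $y$ with $h(x)=y$ and $\rho\circ h=\rho$.
\end{itemize}
The fibers are countable because a leaf is second countable, and so contains only countably many plaques of each chart. The rest of (P1) is inherited from $\pi_\f$. For (P2), note that a change of charts is locally of the form $(u,x)\mapsto(f(u,x),\gamma(x))$, where $\gamma$ preserves $g$, the time-orientation and $\rho$. Now compose these maps $\gamma$ along a sequence of overlapping plaques.

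\section{Transverse causality in terms of chains}\label{sec:causality}

We first recall the definitions of \cite{cpc}. A piecewise $C^1$ curve $\alpha$ in $M$ is \textit{transversely causal} if its local projections to $S$ are causal. Its \textit{transverse length} is $\ell_\intercal(\alpha)=\int\sqrt{-g_\intercal(\alpha',\alpha')}$. The supremum of the lengths of all such curves is the \textit{transverse timelike diameter} $\diam_\intercal(M,\f,g_\intercal)$. For a leaf $L$, the set $J_\intercal^+(L)$ is the union of $L$ and of the leaves that can be reached from $L$ by piecewise smooth transversely causal curves. The set $J^-_\intercal(L)$ is defined dually.

\begin{definition}[{\cite[Def.~5.3]{cpc}}]\label{def:gh}
The foliation is \textit{transversely globally hyperbolic} if the following two conditions hold.
\begin{itemize}
\item[i)] Each saturated open neighborhood $\mathcal U$ of a leaf contains an open neighborhood $\mathcal V$ of that leaf such that transversely causal curves with both endpoints in $\mathcal V$ stay in $\mathcal U$.
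\item[ii)] For all leaves $L,L'$, the set $\pi_\f(J^+_\intercal(L)\cap J^-_\intercal(L'))$ is compact.
\end{itemize}
\end{definition}

We shall trade curves in $M$ for broken geodesics in $S$ that may jump within the fibers of $\rho$.

\begin{definition}[Chains]
A \textit{segment} is a causal or constant geodesic of $S$ defined on a compact interval. A \textit{chain} $c$ is a finite sequence of segments $c_j\colon[t_{j-1},t_j]\to S$, where $a=t_0<\dots<t_k=b$, such that
$$\rho(c_j(t_j))=\rho(c_{j+1}(t_j)),\qquad 1\leq j<k.$$
The maps $\rho\circ c_j$ form a continuous path $\bar c\colon[a,b]\to X$, the \textit{trace} of $c$. The \textit{endpoints} of $c$ are $\bar c(a)$ and $\bar c(b)$, and its \textit{length} is $\ell(c)=\sum_j\ell(c_j)$. A chain \textit{dominates} $c$ if it has the same endpoints and is at least as long.
\end{definition}

We reparametrize segments affinely whenever convenient. Deleting the constant segments of a nonconstant chain does not affect its endpoints, its length or the image of its trace.

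\begin{lemma}\label{dictionary}
Let $L,L'$ be leaves.
\begin{itemize}
\item[a)] If $\alpha$ is a transversely causal curve from $L$ to $L'$, there is a chain $c$ from $L$ to $L'$ with $\ell(c)\geq\ell_\intercal(\alpha)$.
\item[b)] Let $c$ be a chain from $L$ to $L'$ without constant segments. Any $z\in L$ and $z'\in L'$ are joined by a \emph{lift} of $c$, meaning a piecewise smooth transversely causal curve $\alpha$ with $\pi_\f\circ\alpha=\bar c$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Cut $\alpha$ into pieces, each of which lies in a chart and projects into a convex subset of $S$. Apply Lemma~\ref{local}(ii) to the projections.

(b) By concatenation it suffices to treat a single segment. This has the lift $t\mapsto(0,c(t))$, so we only have to move endpoints. Suppose that a lift starts on a plaque $P$. For $t$ near $a$, write it as $(u(t),x(t))$ in the chart of $P$. Replace $u(t)$ by $u(t)+\chi(t)v$, where $v\in\R^p$ and $\chi$ is a cutoff function supported near $a$ with $\chi(a)=1$. As $x(t)$ is unchanged, the result is a lift with the same final point, and it starts at any prescribed point of $P$. Finitely many such moves bring the initial point to $z$. The final point is moved to $z'$ in the same way.
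\end{proof}

\begin{corollary}\label{gh}
If $(M,\f,g_\intercal)$ is transversely globally hyperbolic, then:
\begin{itemize}
\item[(G1)] Each open neighborhood $U$ of a point of $X$ contains an open neighborhood $V$ of that point such that chains with both endpoints in $V$ have their traces in $U$.
\item[(G2)] For $L,L'\in X$, the traces of all chains from $L$ to $L'$ lie in one compact subset of $X$.
\end{itemize}
\end{corollary}

\begin{proof}
In Definition~\ref{def:gh}(i) take $\mathcal U=\pi_\f^{-1}(U)$, and put $V=\pi_\f(\mathcal V)$. For (G2) take the compact set in Definition~\ref{def:gh}(ii). Both claims are trivial for constant chains and follow from Lemma~\ref{dictionary}(b) for the others.
\end{proof}

\section{The transverse diameter theorem}\label{sec:main}

The manifold $M$ can now be set aside. The next three results concern any map $\rho\colon S\to X$ from a time-oriented Lorentzian $q$-manifold $(S,g)$ to a \textit{Hausdorff} space which satisfies (P1), (P2), (G1) and (G2).

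\subsection{Longest chains}

\begin{lemma}[Straightening lemma]\label{straight}
Let $B$ be a compact subset of a convex set $\Omega\subset S$. Every chain $c$ with trace in $\rho(B)\setminus\rho(\partial B)$ is dominated by a single segment $[x,y]$ with $x,y\in B$.
\end{lemma}

\begin{proof}
Fix $x\in B$ with $\rho(x)=\bar c(a)$, and consider
$$A=\big\{(t,y)\in[a,b]\times B\;:\;\rho(y)=\bar c(t),\ \ x\leq y,\ \ \tau(x,y)\geq\ell(c|_{[a,t]})\big\}.$$
This set contains $(a,x)$. It is compact, by Lemma~\ref{local}(i) and because $X$ is Hausdorff. Choose $(t,y)\in A$ with $t$ maximal. We must show that $t=b$.

Otherwise $t\in[t_{j-1},t_j)$ for some $j$, and (P2) provides an isometry $h$ taking $c_j(t)$ to $y$. Since $\rho(y)=\bar c(t)\notin\rho(\partial B)$, the point $y$ is interior to $B$. So for small $\varepsilon>0$ the segment $h\circ c_j|_{[t,t+\varepsilon]}$ runs within $B$, from $y$ to a point $y'$ with $\rho(y')=\bar c(t+\varepsilon)$. Apply Lemma~\ref{local}(ii) to $[x,y]$ followed by this segment, ignoring constant pieces. It gives $x\leq y'$ and
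$$\tau(x,y')\geq\tau(x,y)+\ell(c_j|_{[t,t+\varepsilon]})\geq\ell(c|_{[a,t+\varepsilon]}).$$
Hence $(t+\varepsilon,y')\in A$, a contradiction.
\end{proof}

\begin{proposition}\label{existence}
If there is a chain from $L$ to $L'$, then there is a longest one.
\end{proposition}

\begin{proof}
Given $x\in S$, choose a convex neighborhood $\Omega$ and a closed coordinate ball $B\subset\Omega$ centered at $x$. The fiber of $\rho$ through $x$ is countable, so we can choose the radius so that $\partial B$ misses it. Then
$$U:=\rho(\interior B)\setminus\rho(\partial B)$$
contains $\rho(x)$. It is open, because $\rho$ is open and the compact set $\rho(\partial B)$ is closed. Let $V\subset U$ be the neighborhood of $\rho(x)$ given by (G1). By (G2), finitely many such sets $V_1,\dots,V_N$ cover the traces of all chains from $L$ to $L'$. Let $\Omega_i,B_i,U_i$ be the corresponding data. By Lemma~\ref{local}(i), the space
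$$\Sigma:=\bigsqcup_{i=1}^N\{(x,y)\in B_i\times B_i\;:\;x\leq y\text{ in }\Omega_i\}$$
is compact. We identify its elements with the segments $[x,y]$.

\textit{Every chain $c$ from $L$ to $L'$ is dominated by a chain of at most $N$ segments from $\Sigma$.} Indeed, let $I_i$ be the convex hull of $\bar c^{\,-1}(V_i)$. The $I_i$ are relatively open intervals covering $[a,b]$, and $\bar c(I_i)\subset U_i$ by (G1). Pass to a minimal subcover, and cut $[a,b]$ once in the overlap of each two consecutive intervals. This divides $c$ into at most $N$ chains, each with trace in some $U_i$. Lemma~\ref{straight} replaces each of them by a segment from $\Sigma$.

The chains from $L$ to $L'$ made of $k$ segments $[x_j,y_j]\in\Sigma$ form the subset of $\Sigma^k$ defined by
$$\rho(x_1)=L,\qquad\rho(y_j)=\rho(x_{j+1})\quad(1\leq j<k),\qquad\rho(y_k)=L'.$$
This subset is closed because $X$ is Hausdorff. The disjoint union of these sets over $k\leq N$ is therefore compact and nonempty, and the continuous function $\sum_j\tau(x_j,y_j)$ attains a maximum on it. A maximizer dominates every chain from $L$ to $L'$.
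\end{proof}

\subsection{Transverse diameter}

\begin{proposition}\label{myers}
Suppose that $\ric_g\geq(q-1)C>0$ on unit timelike vectors. If $c$ is a longest chain between its endpoints, then $\ell(c)\leq\pi/\sqrt C$.
\end{proposition}

\begin{proof}
We may assume that $l:=\ell(c)>0$ and that no segment is constant. At each junction, choose by (P2) an isometry $h_j$ taking $c_j(t_j)$ to $c_{j+1}(t_j)$.

\textit{There are no corners.} For small $\varepsilon>0$, the curve formed by $h_j\circ c_j|_{[t_j-\varepsilon,t_j]}$ and $c_{j+1}|_{[t_j,t_j+\varepsilon]}$ lies in a convex set. Substituting the geodesic between its endpoints for $c|_{[t_j-\varepsilon,t_j+\varepsilon]}$ yields a chain, which cannot be longer than $c$. By the equality case of Lemma~\ref{local}(ii), $dh_j(c_j'(t_j))$ is a positive multiple of $c_{j+1}'(t_j)$. Since $l>0$, some segment is timelike, and hence all of them are. Parametrize $c$ by arclength on $[0,l]$, so that $dh_j(c_j'(t_j))=c_{j+1}'(t_j)$.

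\textit{Myers' variation.} Take a unit vector orthogonal to $c_1'(0)$. Extend it to a unit normal field $E$ along $c$, by parallel transport along each segment and by $dh_j$ at each junction. Put
$$\varphi(t)=\sin(\pi t/l),\qquad c_j^s(t)=\exp_{c_j(t)}\big(s\varphi(t)E(t)\big).$$
For small $|s|$ the curves $c^s_j$ are timelike, and the two outer endpoints are fixed. Moreover $h_j(c_j^s(t_j))=c_{j+1}^s(t_j)$, since isometries commute with $\exp$. Let $\lambda(s)=\sum_j\ell(c_j^s)$. Subdividing the $c_j^s$ and applying Lemma~\ref{local}(ii), we obtain a chain with the endpoints of $c$ and length at least $\lambda(s)$. Therefore $\lambda(s)\leq l=\lambda(0)$, and $\lambda''(0)\leq0$.

Write $T=\partial_tc_j^s$ and $W=\partial_sc_j^s$. Then $\nabla_sT=\nabla_tW$, which equals $\varphi'E$ at $s=0$. Also $\nabla_s\nabla_sT=R(W,T)W$, because $\nabla_sW=0$. Thus
$$-g(T,T)=1+s^2\big(\varphi^2g(R(E,c')c',E)-(\varphi')^2\big)+O(s^3).$$
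Taking square roots and integrating, we get
$$0\geq\lambda''(0)=\int_0^l\big(\varphi^2g(R(E,c')c',E)-(\varphi')^2\big)\,dt.$$
Now let $E(0)$ run through an orthonormal basis of $c_1'(0)^\perp$ and add the $q-1$ inequalities:
$$0\geq\int_0^l\big(\varphi^2\ric_g(c',c')-(q-1)(\varphi')^2\big)\,dt\geq(q-1)\,\frac l2\left(C-\frac{\pi^2}{l^2}\right).$$
Hence $l\leq\pi/\sqrt C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
By Corollary~\ref{gh}, the results of this section apply to the total transversal, and the bound on $\ric_\intercal$ is precisely the bound on $\ric_g$. Let $\alpha$ be a transversely causal curve from $L$ to $L'$. By Lemma~\ref{dictionary}(a) and Proposition~\ref{existence}, there is a longest chain $c$ from $L$ to $L'$, and $\ell_\intercal(\alpha)\leq\ell(c)$. By Proposition~\ref{myers}, $\ell(c)\leq\pi/\sqrt C$.
\end{proof}

The Hausdorff hypothesis cannot simply be deleted as well. We see this from a curved variant of the example with dense leaves in \cite[Rem.~5.8]{cpc}.

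\begin{example}
Give $G=\mathrm{SL}(2,\R)$ the bi-invariant Lorentzian metric defined by $\frac12\operatorname{tr}(YZ)$ on its Lie algebra. Its Ricci curvature is $2$ on unit timelike vectors. Map the fundamental group of a closed surface of genus two onto a dense two-generator subgroup of $G$, and suspend the resulting action by left translations. All leaves of this Lorentzian foliation are dense, so $X$ is indiscrete and Definition~\ref{def:gh} holds trivially. Yet $\mathrm{SO}(2)\subset G$ is a closed timelike curve, so the transverse timelike diameter is infinite.
\end{example}

\subsection{Lorentzian orbifolds}

An orbifold atlas can play the role of the total transversal, so there is no need to present the orbifold as a leaf space.

\begin{proof}[Proof of Corollary~\ref{corB}]
Choose a countable atlas $(\widetilde U_i,H_i,\phi_i)$ for $\mathcal O$. Put $S=\bigsqcup_i\widetilde U_i$ and $X=\mathcal O$, and let $\rho$ be $\phi_i$ on $\widetilde U_i$. Each $\phi_i$ is continuous and open with finite fibers, so (P1) holds. The groups $H_i$ and the changes of charts preserve the metric and the time-orientation, so (P2) holds.

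A causal curve of $\mathcal O$ is piecewise the image of causal curves in charts, where its length is measured. In particular, the trace of a chain without constant segments is a causal curve. Hence strong causality gives (G1), and the compactness of causal diamonds gives (G2). Conversely, by subdivision and Lemma~\ref{local}(ii), each causal curve is at most as long as some chain with the same endpoints. Propositions~\ref{existence} and~\ref{myers}, with $q=n$, bound its length by $\pi/\sqrt C$.
\end{proof}

\begin{remark}
Theorem~\ref{thmA} applies to more foliations than \cite[Thm.~A]{cpc}. We do not claim that it produces leaf spaces other than orbifolds, which is a further possibility mentioned in \cite[Rem.~6.13]{cpc}. The estimate \cite[Thm.~C]{cpc} for the diameter of an ambient spacetime is a separate result with different hypotheses, and is not treated here.
\end{remark}

\end{document}
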